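\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\bf A short proof of the functional central limit theorem for dead leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penrose showed that the fluctuations of a {\em dead leaves random measure} in a large window converge to an Ornstein-Uhlenbeck process. We give a short proof, which also yields his covariance formula. Subtracting from the measure carried by each leaf a fixed multiple of Lebesgue measure on that leaf turns the fluctuation into a sum of martingale differences. The proof needs only second moments, and the leaves may be unbounded. We also determine when the limiting variance is zero.
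\end{abstract}

\section{Introduction}

\subsection{Overview}

In Matheron's {\em dead leaves model} \cite{Matheron}, random compact sets (leaves) land on $\R^d$ at the points of a space-time Poisson process, each hiding whatever lies beneath it. Penrose \cite{Penrose} lets every leaf carry a finite measure, such as the surface measure of its boundary. The mass still in view at time $t$ forms the {\em dead leaves random measure} (DLRM) $\xi_t$.

The main limit theorem of that paper, \cite[Theorem 4.3]{Penrose}, has two parts: a finite-dimensional central limit theorem (CLT) for $\xi_t$ in a large window, and a functional CLT in $t$. The limiting covariance is given by \cite[Theorem 4.2]{Penrose}, and the CLTs for cell boundaries on the line and in the plane are special cases. The leaves and the supports of their measures are assumed to be uniformly bounded. The mass of a leaf must have a finite moment of order $2+\eps$ for the first part, and of order $4+\eps$ for the second.

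The proof in \cite{Penrose} is the only earlier one we know. It finds the covariance by a two-point Mecke calculation. It obtains normality from moment bounds for the number of leaves needed to cover a cube, together with the Chen-Shao theorem on dependency graphs \cite{CS}. Tightness comes from a fourth-order estimate for products of increments, split into cases according to their signs.

We replace these steps by two observations.
\begin{itemize}
\item Almost every site is shown by exactly one leaf, so {\em the mean of $\xi_t$ is itself a DLRM}. The centred measure is therefore a DLRM whose leaves carry signed measures of mean total mass zero. Read backwards in time, the contributions of the leaves are martingale differences. One telescoping identity then gives both the covariance and the CLT.
\item Forwards in time, the centred measure multiplied by $e^{\lambda t}$ is a martingale, where $\lambda$ is the mean volume of a leaf. Tightness then follows from the CLT by Doob's inequality.
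\end{itemize}
We quote no normal approximation theorem, no martingale CLT and no result of \cite{Penrose}. Beyond textbook analysis and probability, we use only the one-point Mecke formula and the usual criterion for convergence in Skorohod space.

Several ingredients have a history. The survival probability (\ref{surv}) and the conditional mean behind (\ref{mart}) are in \cite{Penrose}, where they serve to compute covariances. Reversing time is a familiar device for this model; see \cite{KT}. Lemma \ref{lemid} is It\^o's formula and isometry for Poisson integrals (compare \cite{LPmart}), in a case where both are elementary. Our use of it follows the classical characteristic function proof of the martingale CLT; see \cite[Section 7.1]{EK}. Martingale CLTs have been combined with spatial ergodicity by Penrose and Yukich \cite{PY} and, for another evolving tessellation, by Schreiber and Th\"ale \cite{ST}. That finite-dimensional convergence of martingales can imply tightness is an idea of Loynes \cite{Loynes} and Aldous \cite{Aldous}.

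Section \ref{secresults} contains the statements. The limit theorem is proved in Section \ref{secproof}, and two complements in Section \ref{secfurther}.

\subsection{Motivation}

The model is a standard description of occlusion in images \cite{BGR}, where a fixed upper bound on the size of objects is often unnatural. Moreover, a CLT provides confidence intervals only if the limiting variance is positive. Removing the bound and proving positivity for cell boundaries are both left open in \cite{Penrose}, and both follow from the centring used here.

Ornstein-Uhlenbeck limits are unusual among spatial dynamics: for local statistics of birth-death processes one generally obtains a superposition of several such processes \cite{OBA}. The forward martingale explains why only one appears for dead leaves.

\subsection{Notation and terminology}

We mostly keep the notation of \cite{Penrose}. Write $\cH_k$ for $k$-dimensional Hausdorff measure on $\R^d$, so $\cH_d$ is volume. For a measure $m$, write $|m|$ for its total mass and $m(f)$ for $\int f\,dm$. Let $\cL$ be the class of real Borel functions in $L^1(\R^d)\cap L^2(\R^d)$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ be the inner product and norm of $L^2(\R^d)$. For $n>0$ put $T_nf(x):=f(n^{-1/d}x)$. Unspecified integrals run over all of space or all of time.

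Let $S$ be a random compact subset of $\R^d$ (for the Fell topology) and $M$ a finite random measure on $\R^d$, with joint law $\Q'$. Set
\[
\lambda:=\E[\cH_d(S)],\qquad \lambda_x:=\E[\cH_d(S\cup(S+x))],\qquad \alpha:=\lambda^{-1}\E[|M|].
\]
We assume throughout that $0<\lambda<\infty$ and $\E[|M|]<\infty$. Note that $\lambda_x=\lambda_{-x}\geq\lambda$.

Let $\Po=\sum_j\delta_{(x_j,t_j,S_j,M_j)}$ be a Poisson process with intensity $\cH_d\otimes\cH_1\otimes\Q'$, independent of $(S,M)$. Leaf $j$ arrives at time $t_j$ and covers $S_j+x_j$. The arrival times are almost surely distinct. Define
\[
U_{s,t}(z):=\1\{s\leq t,\text{ and no leaf arriving during }(s,t]\text{ covers }z\}.
\]
This is jointly measurable in $(s,t,z,\Po)$, since the set of pairs $(z,C)$ with $C$ compact and $z\in C$ is closed. The DLRM is given by
\begin{equation}\label{xidef}
\xi_t(f):=\sum_j\int (fU_{t_j,t})(x_j+y)\,M_j(dy).
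\end{equation}
Its law is invariant under shifts of space and of time. The time-reversed DLRM $\xi$ of \cite{Penrose} has the law of $\xi_0$, as one sees by reflecting the time axis.

Finally, define a signed measure $\mu$, and a measure $\nu$ dominating its variation, by
\[
\mu:=M-\alpha\cH_d(S\cap\cdot),\qquad \nu:=M+\alpha\cH_d(S\cap\cdot).
\]
Define $\mu_j$ in the same way from $(S_j,M_j)$. By the choice of $\alpha$,
\begin{equation}\label{zero}
\E[\mu(\R^d)]=0.
\end{equation}

\section{Dead leaves random measures}
\label{secresults}

For $f\in\cL$ and $t\in\R$, let
\[
X^n_t(f):=n^{-1/2}\big(\xi_t(T_nf)-\E[\xi_t(T_nf)]\big).
\]
When $\E[|\nu|^2]<\infty$, define the finite quantities
\begin{gather}
\sigma_0^2:=\E\iint\lambda_{z-y}^{-1}\,\mu(dy)\,\mu(dz),\label{sigma}\\
\kappa_0((f,t),(g,u)):=\sigma_0^2\,\langle f,g\rangle\, e^{-\lambda|u-t|}.\nonumber
\end{gather}

\begin{theo}[Covariance, CLT and functional CLT]
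\label{main}
Suppose that $\E[|M|^2]<\infty$ and $\E[\cH_d(S)^2]<\infty$. Then the following hold as $n\to\infty$.

(a) $\Cov(X^n_t(f),X^n_u(g))\to\kappa_0((f,t),(g,u))$ for all $f,g\in\cL$ and $t,u\in\R$.

(b) The field $(X^n_t(f))_{f\in\cL,\,t\in\R}$ converges, in the sense of finite-dimensional distributions, to the centred Gaussian field with covariance $\kappa_0$.

(c) For each $f\in\cL$, the process $(X^n_t(f))_{t\in\R}$ converges in distribution in the Skorohod space $D(-\infty,\infty)$ to the stationary Ornstein-Uhlenbeck process with covariance $\kappa_0((f,t),(f,u))$.
\end{theo}

\noindent{\bf Remarks.}
Theorem \ref{main} contains Theorems 4.2 and 4.3 of \cite{Penrose}. Those results concern bounded test functions of compact support, which lie in $\cL$. Their hypotheses include $\E[|M|^2]<\infty$ and imply $\E[\sup_{x\in S}\|x\|^{2d}]<\infty$, so they imply ours. The choice $f=\1_{[0,1]^d}$ gives the CLT for the mass of a large cube. To compare the variances, multiply out (\ref{sigma}) and use $\E[\cH_d(S\cap(S+x))]=2\lambda-\lambda_x$. This gives
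\[
\sigma_0^2=\E\iint\frac{M(dy)M(dz)}{\lambda_{z-y}}
+\alpha^2\int\Big(\frac{2\lambda}{\lambda_x}-1\Big)dx
-2\alpha\,\E\int\!\!\int_S\frac{dz\,M(dy)}{\lambda_{z-y}},
\]
which is the expression $v_4+v_5-v_6$ of \cite[Theorem 4.2]{Penrose}. Each term is at most $2\lambda^{-1}\E[|\nu|^2]$, hence finite.

The proof in \cite{Penrose} also supplies a rate of convergence under the stronger hypotheses made there. This is not part of the theorem, and we do not recover it.

\begin{prop}[Positivity of the variance]
\label{proppos}
Under the hypotheses of Theorem \ref{main}, $\sigma_0=0$ if and only if $M=\alpha\cH_d(S\cap\cdot)$ almost surely.
\end{prop}

The cell boundaries of the dead leaves tessellation at time $t$ form the set
\[
\Phi_t:=\bigcup_{j:\,t_j\leq t}\Big[(\partial S_j+x_j)\setminus\bigcup_{k:\,t_j<t_k\leq t}(S_k^o+x_k)\Big],
\]
where $S_k^o$ is the interior of $S_k$. The cases $d=1,2$ of the next result extend the CLTs in Sections 2 and 3 of \cite{Penrose}.

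\begin{coro}[Cell boundaries]
\label{corobdy}
Suppose $M=\cH_{d-1}(\partial S\cap\cdot)$ is a random measure, and that $\cH_{d-1}(\partial S)$ and $\cH_d(S)$ have finite second moments. Then Theorem \ref{main} holds with $\cH_{d-1}(\Phi_t\cap\cdot)$ in place of $\xi_t$, and $\sigma_0>0$.
\end{coro}

\section{Proof of the limit theorem for the DLRM}
\label{secproof}

We use the Mecke formula \cite[Theorem 4.1]{LP} in the following form. Suppose $F(x,s,S,M)$ is measurable and depends on $\Po$ only through the leaves arriving strictly after time $s$. Then
\[
\E\sum_jF(x_j,t_j,S_j,M_j)=\iint\E[F(x,s,S,M)]\,dx\,ds,
\]
provided $F\geq0$, or the right side is finite with $|F|$ in place of $F$.

Leaves covering a given site arrive at rate $\lambda$, and leaves covering at least one of $y,z$ arrive at rate $\lambda_{z-y}$. So for $s\leq t\leq u$,
\begin{equation}\label{surv}
\E[U_{s,t}(y)U_{s,u}(z)]=\exp\big(-\lambda_{z-y}(t-s)-\lambda(u-t)\big).
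\end{equation}
Integrating over $s$, we have for all $t,u\in\R$ that
\begin{equation}\label{intsurv}
\int\E[U_{s,t}(y)U_{s,u}(z)]\,ds=\frac{e^{-\lambda|u-t|}}{\lambda_{z-y}},
\qquad
\int\E[U_{s,t}(y)]\,ds=\frac1\lambda.
\end{equation}

\begin{lemm}[Centring]
\label{lemcentre}
Let $f\in\cL$. Then $\E[\xi_t(f)]=\alpha\int f$, and almost surely $t\mapsto\xi_t(f)$ is finite and right-continuous with left limits. For each $t$, almost surely
\begin{equation}\label{centre}
\xi_t(f)-\E[\xi_t(f)]=\sum_j\int(fU_{t_j,t})(x_j+y)\,\mu_j(dy).
\end{equation}
\end{lemm}

\begin{proof}
We may assume $f\geq0$. The mean is given by the Mecke formula and (\ref{intsurv}).

The times at which a fixed site $z$ is covered form a Poisson process of rate $\lambda\in(0,\infty)$. Almost surely there is a last one before $t$, so $\sum_j U_{t_j,t}(z)\1_{S_j+x_j}(z)=1$. Multiply by $\alpha f(z)$, integrate over $z$, and subtract from (\ref{xidef}) to get (\ref{centre}).

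Likewise there is almost surely a first covering time after a given time $s$. By the Mecke formula, almost surely, for all $j$ and $M_j$-almost all $y$, the function $t\mapsto U_{t_j,t}(x_j+y)$ is therefore the indicator of an interval $[t_j,t')$. For $t\in[a,b]$ it is at most $U_{t_j,a}(x_j+y)+\1\{a<t_j\leq b\}$. Substituting this bound in (\ref{xidef}) gives a sum with finite mean, so the path properties follow by dominated convergence.
\end{proof}

Put $\psi(z):=e^{iz}-1-iz$ for $z\in\R$. Then $|\psi'(z)|\leq|z|$ and $|\psi(z)|\leq z^2/2$, and $\psi(z)\sim-z^2/2$ as $z\to0$.

\begin{lemm}[Telescoping]
\label{lemid}
Let $H(x,s)=H(x,s,S,M)$ be real and measurable, and depend on $\Po$ only through the leaves arriving strictly after time $s$. Suppose that $\iint\E[|H|+H^2]\,dx\,ds<\infty$, and that $\int\E[H(x,s)\mid\Po]\,dx=0$ for each $s$. Set $H_j:=H(x_j,t_j,S_j,M_j)$ and $Y_r:=\sum_{j:\,t_j>r}H_j$. Then for $-\infty\leq r<\infty$,
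\begin{equation}\label{cf}
\E[e^{iY_r}]=1+\int_r^\infty\!\!\int\E\big[e^{iY_s}\psi(H(x,s))\big]\,dx\,ds.
\end{equation}
Moreover $\E[Y_{-\infty}^2]=\iint\E[H^2]\,dx\,ds$.
\end{lemm}

\begin{proof}
By the Mecke formula, $\sum_j|H_j|<\infty$ almost surely. We have
\[
e^{iY_r}-1=\sum_{j:\,t_j>r}e^{iY_{t_j}}(e^{iH_j}-1).
\]
Indeed, if only finitely many $H_j$ are non-zero, the sum telescopes when arranged in order of time. The general case follows by truncation and dominated convergence, since $|e^{iH_j}-1|\leq|H_j|$.

Now $Y_s$ depends only on the leaves arriving after $s$. Applying the Mecke formula gives (\ref{cf}) with $e^{iH}-1$ in place of $\psi(H)$. The two versions agree, because $\int\E[e^{iY_s}H(x,s)]\,dx=0$ by conditioning on $\Po$.

Apply (\ref{cf}) to $\theta H$ and take real parts:
\[
2\theta^{-2}\,\E[1-\cos(\theta Y_{-\infty})]=-2\,\mathrm{Re}\iint\E\big[e^{i\theta Y_s}\theta^{-2}\psi(\theta H)\big]\,dx\,ds .
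\]
Let $\theta\to0$. The right side tends to $\iint\E[H^2]\,dx\,ds$ by dominated convergence. The left side tends to $\E[Y_{-\infty}^2]$ by Fatou's lemma and the bound $2(1-\cos z)\leq z^2$.
\end{proof}

From now on assume the hypotheses of Theorem \ref{main}, which say that $\E[|\nu|^2]<\infty$. Fix $f_1,\dots,f_m\in\cL$ and $u_1,\dots,u_m\in\R$, and set
\[
Y:=\sum_{p=1}^mX^n_{u_p}(f_p),\qquad \tau:=\sum_{p,q=1}^m\kappa_0((f_p,u_p),(f_q,u_q)).
\]
By (\ref{centre}), a leaf arriving at position $n^{1/d}w$ and time $s$ with mark $(S,M)$ contributes $n^{-1/2}h_n(w,s)$ to $Y$, where
\[
h_n(w,s):=\sum_p\int f_p(w+n^{-1/d}y)\,U_{s,u_p}(n^{1/d}w+y)\,\mu(dy).
\]
Freezing the test functions at $w$ gives
\[
g_n(w,s):=\sum_p f_p(w)\int U_{s,u_p}(n^{1/d}w+y)\,\mu(dy).
\]
By stationarity, the law of $g_n(w,s)$ does not depend on $n$. We may therefore define
\[
\Gamma_n(s):=\int\E[g_n(w,s)^2\mid\Po]\,dw,\qquad\gamma(s):=\E[\Gamma_n(s)].
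\]
The norms $\|\cdot\|_{L^1}$ and $\|\cdot\|_{L^2}$ below are taken with respect to $dw\,ds\,d\Pb$.

\begin{lemm}
\label{lemlim}
We have $\|g_n\|_{L^2}^2=\int\gamma(s)\,ds=\tau$. As $n\to\infty$,
\begin{equation}\label{twolim}
\|h_n-g_n\|_{L^2}\to0\qquad\text{and}\qquad\int\E|\Gamma_n(s)-\gamma(s)|\,ds\to0.
\end{equation}
\end{lemm}

\begin{proof}
For the first assertion, expand $g_n^2$ and use (\ref{intsurv}) and the independence of $\mu$ and $\Po$.

For the first limit it suffices to take $m=1$. The Cauchy-Schwarz inequality and (\ref{intsurv}) give
\[
\|h_n-g_n\|_{L^2}^2\leq\lambda^{-1}\,\E\Big[|\nu|\int\|f_1(\cdot+n^{-1/d}y)-f_1\|_2^2\,\nu(dy)\Big].
\]
This tends to zero by dominated convergence, since translation is continuous in $L^2(\R^d)$.

For the second limit, fix $s$. The integrand $G_n(w):=\E[g_n(w,s)^2\mid\Po]$ is a function, not depending on $n$, of the translate of $\Po$ by $-n^{1/d}w$. It is bounded by $\E[|\nu|^2](\sum_p|f_p(w)|)^2$, which is integrable in $w$. By martingale convergence, a bounded function of $\Po$ can be approximated in mean square by functions of the leaves with $x_j$ in a large ball. Distant translates of two such functions are independent. Hence $\Cov(G_n(w),G_n(w'))\to0$ whenever $w\neq w'$, and integrating over $w,w'$ shows that $\Var[\Gamma_n(s)]\to0$. So $\E|\Gamma_n(s)-\gamma(s)|$ tends to zero. It is at most $2\gamma(s)$, so dominated convergence applies.
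\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
We apply Lemma \ref{lemid} to
\[
H(x,s):=n^{-1/2}h_n(n^{-1/d}x,s),
\]
for which $Y_{-\infty}=Y$. The integral of $\E|H|$ is finite by (\ref{intsurv}), and that of $\E[H^2]$ equals $\|h_n\|_{L^2}^2$, which is finite by the proof of Lemma \ref{lemlim}. Also
\[
\int H(x,s)\,dx=n^{-1/2}\mu(\R^d)\sum_p\int T_nf_p(z)\,U_{s,u_p}(z)\,dz,
\]
which has conditional mean zero given $\Po$, by (\ref{zero}). Thus the lemma applies, and
\[
\Var[Y]=\|h_n\|_{L^2}^2\to\tau .
\]
The cases $m=1,2$ give (a).

Put $\varphi_n(r):=\E[e^{iY_r}]$ and $\psi_n(z):=n\psi(n^{-1/2}z)$. After the substitution $x=n^{1/d}w$, equation (\ref{cf}) reads
\begin{equation}\label{cf2}
\varphi_n(r)=1+\int_r^\infty\!\!\int\E\big[e^{iY_s}\psi_n(h_n(w,s))\big]\,dw\,ds.
\end{equation}
Since $|\psi_n'(z)|\leq|z|$ and $g_n(w,s)$ has the law of $g_1(w,s)$,
\begin{align*}
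\|\psi_n(h_n)+\tfrac12g_n^2\|_{L^1}
\leq{}&\|h_n-g_n\|_{L^2}\big(\|h_n\|_{L^2}+\|g_n\|_{L^2}\big)\\
&+\|\psi_n(g_1)+\tfrac12g_1^2\|_{L^1}.
\end{align*}
The first term tends to zero by (\ref{twolim}), and the second by dominated convergence.

So in (\ref{cf2}) we may replace $\psi_n(h_n)$ by $-g_n^2/2$. Conditioning on $\Po$ turns the inner integral into $-\frac12\E[e^{iY_s}\Gamma_n(s)]$, and by (\ref{twolim}) we may then replace $\Gamma_n$ by $\gamma$. This yields
\[
\varphi_n(r)=1-\frac12\int_r^\infty\gamma(s)\varphi_n(s)\,ds+o(1),
\]
uniformly in $r\in[-\infty,\infty)$. The function $\exp(-\frac12\int_r^\infty\gamma)$ solves the same equation without the error term. As $\gamma$ is integrable, Gronwall's inequality shows that $\varphi_n$ converges uniformly to it. In particular $\E[e^{iY}]\to e^{-\tau/2}$. Each $f_p$ may be multiplied by an arbitrary real constant, so (b) follows from L\'evy's continuity theorem.
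\end{proof}

For part (c) we use the following criterion \cite[Theorems 15.1 and 15.5]{Bill}. Processes $N^n$ in $D[a,b]$ converge in distribution to a continuous process if their finite-dimensional distributions do so and, for all $\eps>0$,
\begin{equation}\label{modulus}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \Pb\Big[\sup_{|t-s|\leq\delta}|N^n_t-N^n_s|>\eps\Big]=0.
\end{equation}
Convergence in $D[a,b]$ for all $a<b$ implies convergence in $D(-\infty,\infty)$ \cite[Theorem 2.8]{Whitt}.

\begin{proof}[Proof of Theorem \ref{main} (c)]
Let $\cF_s$ be generated by the leaves arriving up to time $s$, and let $s<t$. In (\ref{centre}), the sum of the terms with $t_j>s$ is independent of $\cF_s$, and has mean zero by the Mecke formula and (\ref{zero}). For $t_j\leq s$ we have $U_{t_j,t}=U_{t_j,s}U_{s,t}$, where $U_{s,t}(z)$ is independent of $\cF_s$ with mean $e^{-\lambda(t-s)}$. Therefore
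\begin{equation}\label{mart}
\E[X^n_t(f)\mid\cF_s]=e^{-\lambda(t-s)}X^n_s(f).
\end{equation}
So $N^n_t:=e^{\lambda t}X^n_t(f)$ is a martingale, with right-continuous paths by Lemma \ref{lemcentre}. By (b), its finite-dimensional distributions converge to those of $N_t:=B(\sigma_0^2\|f\|_2^2e^{2\lambda t})$, where $B$ is a standard Brownian motion.

Fix $a\leq s<t\leq b$ and $\eps>0$. Doob's inequality, applied to the submartingale $((|N^n_r-N^n_s|-\eps)^+)_{r\geq s}$, gives
\[
\Pb\Big[\sup_{s\leq r\leq t}|N^n_r-N^n_s|>2\eps\Big]\leq\eps^{-1}\E\big[(|N^n_t-N^n_s|-\eps)^+\big].
\]
By (a), the variables $N^n_t-N^n_s$ are uniformly integrable as $n\to\infty$. So the right side converges to
\[
\eps^{-1}\E\big[(|N_t-N_s|-\eps)^+\big]\leq\eps^{-4}\E[(N_t-N_s)^4]\leq C\eps^{-4}(t-s)^2,
\]
where $C$ does not depend on $s$, $t$ or $\eps$. Divide $[a,b]$ into intervals of equal length $\delta$ and sum over them, to get
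\[
\limsup_{n\to\infty}\Pb\Big[\sup_{|t-s|\leq\delta}|N^n_t-N^n_s|>6\eps\Big]\leq C\eps^{-4}(b-a)\delta.
\]
This proves (\ref{modulus}), so $N^n$ converges to $N$ in $D[a,b]$. Multiplication by $e^{-\lambda t}$ is continuous on $D[a,b]$, and $e^{-\lambda t}N_t$ is the stated Ornstein-Uhlenbeck process.
\end{proof}

\section{Proofs of the further results}
\label{secfurther}

\begin{proof}[Proof of Proposition \ref{proppos}]
Let $K(x):=\E[\cH_d(S\cap(S+x))]=2\lambda-\lambda_x$. By Plancherel's theorem,
\[
K(x)=\int e^{i\omega\cdot x}\rho(\omega)\,d\omega,\qquad
\rho(\omega):=(2\pi)^{-d}\,\E\Big[\Big|\int_Se^{i\omega\cdot y}dy\Big|^2\Big].
\]
The function $\rho$ is non-negative, integrable and continuous, and is positive on some ball $\{\|\omega\|<r\}$. Its $k$-fold convolution $\rho^{*k}$ is therefore positive on $\{\|\omega\|<kr\}$.

Since $0\leq K\leq\lambda$, the series $\lambda_x^{-1}=\sum_{k\geq0}(2\lambda)^{-k-1}K(x)^k$ converges uniformly. Writing $\hat\mu$ for the Fourier transform of $\mu$, we obtain from (\ref{sigma}) that
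\[
\sigma_0^2=\frac{\E[\mu(\R^d)^2]}{2\lambda}+\sum_{k\geq1}(2\lambda)^{-k-1}\int\E[|\hat\mu(\omega)|^2]\,\rho^{*k}(\omega)\,d\omega .
\]
If this is zero, then almost surely $\hat\mu$ vanishes almost everywhere, so $\mu=0$. The converse is clear from (\ref{sigma}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corobdy}]
The identification of the two measures goes as in \cite[Proposition 4.4]{Penrose}. Since $\cH_d(\partial S)=0$, a fixed site almost surely lies on no leaf boundary. By the Mecke formula, almost surely each leaf boundary meets the later ones in an $\cH_{d-1}$-null set. Up to null sets, the union defining $\Phi_t$ is then disjoint, and $S_k^o$ may be replaced by $S_k$. Hence $\cH_{d-1}(\Phi_t\cap\cdot)=\xi_t$ for all $t$, almost surely.

With positive probability $\cH_d(S)>0$. On this event $M\neq0$, since $S$ and $\partial S$ have the same projection onto a hyperplane, and this projection has positive $\cH_{d-1}$-measure. As $M$ is singular with respect to $\cH_d$, Proposition \ref{proppos} gives $\sigma_0>0$.
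\end{proof}

\end{document}
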